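\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\begin{document}

\title{Ergodic actions of $A_o(F)$ from $II_1$ subfactors\\ without duality theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pinzari and Roberts showed that a proper finite index inclusion
$N\subset M$ of $II_1$ factors yields ergodic $C^*$--actions of the
quantum groups $A_o(F)$, among them $S_{-\mu}U(2)$, whose spectral spaces
are the higher relative commutants. We give a direct proof, which also
covers their statements on quantum multiplicities and traces.

Sums of a creation and an annihilation operator solve a unitarity
relation over $N$. The $C^*$--algebra defined by this relation carries an
action with fixed point algebra $N$, and the ergodic algebra lies in the
commutant of $N$. No reconstruction theorem, tensor functor or
decomposition into irreducibles is used.
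\medskip

\noindent{\it Subj. Class.}: quantum groups, operator algebras, subfactors
\end{abstract}

\section{Introduction}

An action of a compact quantum group on a unital $C^*$--algebra is
ergodic if it fixes only the scalars. Its basic invariants, studied by
Podle\'s \cite{Podles} and Boca \cite{Boca}, are the spectral spaces.
Bichon, De Rijdt and Vaes \cite{BRV} found that these can be larger than
the representations that label them, and introduced the quantum
multiplicity to measure their size.

Pinzari and Roberts \cite{PR} connected this subject with Jones's theory
of subfactors \cite{Jones}. Their main theorem realizes the higher
relative commutants $N'\cap M_{r-1}$ of a proper finite index inclusion
as the spectral spaces of an ergodic action of $A_o(F)$, whenever
$F\overline F=I$ and $\text{Tr}(F^*F)=[M:N]$.

Their proof rests on three results. The first is Banica's description of
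the representation category of $A_o(F)$ \cite{Banica}, which comes from
Woronowicz's Tannaka--Krein theorem. The second is the universal
property of that category, which gives a tensor functor into the
$N$--bimodules. The third is the duality theorem of \cite{PRdual}, which
builds a product, an involution, a positive functional and a
$C^*$--completion from a quasitensor functor. The last step has since
been streamlined and generalized in \cite{PR2}, \cite{DY1}, \cite{Nesh}
and \cite{FTW}. Actions coming from subfactors have been treated by De
Commer and Yamashita through weighted graphs \cite{DY2}, and recently by
Taipe and Wang through planar algebras \cite{TW}. These treatments still
pass through the representation category and a reconstruction theorem.

The purpose of this note is to prove the theorem without assuming any of
the three results. From the theory of compact quantum groups we need
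only the Haar state. From subfactor theory we need only the elementary
properties of the Jones tower.

The idea is to begin with a larger algebra ${\cal B}$, which is easier to
describe than the ergodic one. It is generated by $N$ and by elements
$w(x,\xi)$, $x\in M$, $\xi\in{\mathbb C}^n$, which behave like the
coefficients of a unitary matrix. Its universal property provides the
action. Unitarity identifies the multiplets of ${\cal B}$ with the
elements of the Jones tower, and the multiplets commuting with $N$ span
the ergodic algebra. The real difficulty is to see that ${\cal B}\neq0$.
We settle it by writing down a solution of the relations,
$$w(x,\xi)=c(x,\xi)+c(x^*,F\overline\xi)^*,$$
where $c(x,\xi)$ is a weighted tensor product of two creation operators.
These are bounded operators from the outset, so associativity,
positivity and the existence of a $C^*$--norm need no proof. The same
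formula, with ${\mathbb C}^n$ in place of $M$, gives the one fact about
representations of $A_o(F)$ that is required.

Several ingredients are borrowed. The relations of ${\cal B}$ are a
version over $N$ of those of the linking algebras $A_o(F_1,F_2)$
\cite{Bichon}, \cite{BRV}. Up to the choice of completion, ${\cal B}$ is
the algebra that the duality theorem of \cite{Nesh} would produce. A
non-ergodic algebra with a similar presentation, having ergodic algebras
as corners, appears in Sect.~5 of \cite{DY2}. Restricting an action to
the commutant of its fixed points is a familiar device, see e.g.\
\cite{Izumi}. Lemma 5.1 is the Jones--Wenzl recursion \cite{Jones},
\cite{Wenzl}, in the form that Habbestad and Neshveyev gave it for
Hilbert spaces in Sect.~1 of \cite{HN}. The formula for $w$ is modelled
on the known splitting of the generators of $A_o(F)$ into raising and
lowering parts in the regular representation, cf.\ \cite{Vergnioux}. The
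contribution here is to take such a formula as a definition, to verify
it directly, and to deduce the whole theorem from it.
\medskip

Sections 2 and 3 fix the notation for actions and for bimodules. Section
4 states the theorem and describes ${\cal B}$. Section 5 contains the
proofs.

\section{Preliminaries on actions of $A_o(F)$}

Inner products are linear in the second variable. Let
$F\in M_n({\mathbb C})$ satisfy $F\overline F=I$. Let $H={\mathbb C}^n$,
with canonical basis $(\psi_i)$, and consider the antilinear involution
$\xi^\#=j\xi:=F\overline\xi$. We write $H^r$ for the $r$-th tensor power
of $H$ and $(\psi_\alpha)$ for its product basis, and set
$(\xi_1\otimes\dots\otimes\xi_r)^\#:=\xi_r^\#\otimes\dots\otimes\xi_1^\#$.

The algebra ${\cal Q}=A_o(F)$ is the universal $C^*$--algebra generated
by the entries of a unitary matrix $u$ with $uF=F\overline u$, where
$\overline u=(u_{ik}^*)$. It is a compact quantum group with
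$\Delta(u_{ik})=\sum_l u_{il}\otimes u_{lk}$ \cite{VDW}. We regard a
unitary representation $v$ both as a matrix and as the map
$H_v\to H_v\otimes{\cal Q}$, $\psi_k\mapsto\sum_i\psi_i\otimes v_{ik}$.
The relation $uF=F\overline u$ is the case $r=1$ of
$$u^r\circ\#=(\#\otimes{}^*)\circ u^r,\eqno(2.1)$$
where $u^r:=u^{\otimes r}$, and the other cases follow by multiplication.
By $(2.1)$ and $uu^*=1$, the vector
$$R:=\sum_i\psi_i\otimes\psi_i^\#\in H^2$$
is invariant. If $h$ is the Haar state, $P_r:=(\iota\otimes h)(u^r)$ is
the orthogonal projection onto the invariant vectors of $H^r$ \cite{Wor}.
By their definition, these projections commute with intertwiners.

An {\it action} on a unital $C^*$--algebra ${\cal C}$ is a unital
$^*$--homomorphism $\delta:{\cal C}\to{\cal C}\otimes{\cal Q}$ such that
$(\delta\otimes\iota)\delta=(\iota\otimes\Delta)\delta$ and
$\delta({\cal C})(1\otimes{\cal Q})$ is total in
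${\cal C}\otimes{\cal Q}$. The {\it multiplets} of a unitary
representation $v$ form the space
$$L_v:=\{T:H_v\to{\cal C}\ \text{linear},\quad
\delta\circ T=(T\otimes\iota)\circ v\}.$$
A multiplet satisfies
$\sum_k\delta(T(\psi_k))(1\otimes v_{ik}^*)=T(\psi_i)\otimes1$. So the
totality condition is automatic if the ranges of the multiplets are total
in ${\cal C}$. Unitarity of $v$ also shows that, for $T,T'\in L_v$,
$$\langle T,T'\rangle:=\sum_iT'(\psi_i)T(\psi_i)^*\eqno(2.2)$$
lies in the fixed point algebra ${\cal C}^\delta$.

Suppose that the action is {\it ergodic}, i.e.\
${\cal C}^\delta={\mathbb C}$. Then $\omega:=(\iota\otimes h)\delta$ is
the unique invariant state and $(2.2)$ is an inner product. The conjugate
Hilbert space $\overline L_v$ is the {\it spectral space} of $v$. Let
$v'$ be a unitary representation and $j_v:H_v\to H_{v'}$ an antilinear
bijection with $v'\circ j_v=(j_v\otimes{}^*)\circ v$. Then
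$(JT)(\xi):=T(j_v^{-1}\xi)^*$ defines an antilinear bijection
$J:L_v\to L_{v'}$. As in \cite{BRV}, \cite{PR}, the {\it quantum
multiplicity} $m(v)$ is given by
$$m(v)^2:=\inf_{v',\,j_v}\text{Tr}(JJ^*)\,\text{Tr}((JJ^*)^{-1}).$$
By the Cauchy--Schwarz inequality $m(v)\geq\dim L_v$, and equality holds
if some $J$ is antiunitary. For $v=u^r$, $(2.1)$ allows the choice
$v'=v$, $j_v=\#$.

\section{The real bimodule of a $II_1$ inclusion}

Let $A$ be a unital $C^*$--algebra; only $A=N$ and $A={\mathbb C}$ will
occur. A Hilbert $A$--bimodule is a right Hilbert $A$--module $X$ with a
unital $^*$--representation of $A$ by adjointable operators. We call $X$
{\it real of dimension $d$} if it is equipped with an antilinear
involution $\#$ and a finite family $(b_k)$ in $X$ such that, for
$x\in X$ and $a,a'\in A$,
$$(axa')^\#=a'^*x^\#a^*,\qquad x=\sum_kb_k\langle b_k,x\rangle,\qquad
\sum_k\langle b_k^\#,b_k^\#\rangle=d.\eqno(3.1)$$
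Because the basis $(b_k)$ is finite, tensor products $X\otimes_AY$ need
no completion. We write $X^r$ for the $r$-th tensor power over $A$, with
$X^0=A$, and $(b_\kappa)$ for its product basis. We extend $\#$ to $X^r$
by reversing the factors, as for $H^r$. On $X^0$ it is the adjoint.

The space $H$, with involution $j$ and basis $(\psi_i)$, is real of
dimension $\text{Tr}(F^*F)$ over ${\mathbb C}$. The same holds with the
adjoint involution $j^*$, given by $j^*\psi_i=\sum_lF_{il}\psi_l$.

Now let $N\subset M$ be $II_1$ factors with finite index $d$, and let
$$N=M_{-1}\subset M=M_0\subset M_1\subset\dots$$
be the Jones tower. Denote its normalized trace by $\tau$, its trace
preserving expectations by $E_r:M_r\to M_{r-1}$, with $E:=E_0$, and its
Jones projections by $e_r\in M_r$. We use the following standard facts
\cite{Jones}, \cite{PP}. The algebras $N'\cap M_r$ are finite
dimensional. For $r\geq1$, $e_r$ commutes with $M_{r-2}$, $M_r$ is the
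linear span of $M_{r-1}e_rM_{r-1}$, and
$$E_r(e_r)=d^{-1},\qquad e_rye_r=E_{r-1}(y)e_r,\quad y\in M_{r-1}.$$
There is a finite family $(b_k)$ in $M$ with $x=\sum_kb_kE(b_k^*x)$ for
all $x\in M$ and $\sum_kb_kb_k^*=d$. In other words $M$, with
$\langle x,y\rangle=E(x^*y)$ and $x^\#=x^*$, is a real $N$--bimodule of
dimension $d$.

Put $Z_r:=\{x\in M^r: ax=xa\ \text{for all}\ a\in N\}$. Inner products
of elements of $Z_r$ are central in $N$, hence scalar. The next lemma is
well known, and we include its proof for completeness.
\medskip

\noindent{\bf 3.1 Lemma} {\sl The Hilbert space $Z_r$ is unitarily
isomorphic to $N'\cap M_{r-1}$ with inner product $\tau(x^*y)$, and $\#$
is antiunitary on $Z_r$.}
\medskip

\noindent{\it Proof} Let $g_0:=1$ and $g_r:=d^{r/2}e_r\cdots e_1$. These
elements commute with $N$. For $y\in M_{r-1}$ we have
$E_r(g_r^*yg_r)=g_{r-1}^*E_{r-1}(y)g_{r-1}$, so that
$$E_1\cdots E_r(g_r^*yg_r)=E_0\cdots E_{r-1}(y).$$
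Hence the bimodule map $M_{r-1}\otimes_NM\to M_r$,
$y\otimes x\mapsto yg_rx$, preserves the inner products given by the
expectations onto $N$. It is onto since, by induction and taking spans,
$M_r=M_{r-1}e_rM_{r-2}g_{r-1}M=M_{r-1}g_rM$. Thus $M^r\simeq M_{r-1}$ as
Hilbert bimodules. Taking central vectors gives the first assertion.

The second follows from the identity
$\tau\langle x^\#,y^\#\rangle=\tau\langle y,x\rangle$, $x,y\in M^r$. For
$r\leq1$ this is the trace property. For $x=x_1\otimes x_2$ and
$y=y_1\otimes y_2$, put $a=\langle x_2^\#,y_2^\#\rangle$ and
$a'=\langle y_1,x_1\rangle$. By induction,
\begin{align*}
\tau\langle x^\#,y^\#\rangle&=\tau\langle x_1^\#,ay_1^\#\rangle
=\tau\langle y_1a^*,x_1\rangle=\tau(aa'),\\
\tau\langle y,x\rangle&=\tau\langle a'^*y_2,x_2\rangle
=\tau\langle x_2^\#,y_2^\#a'\rangle=\tau(aa').
\end{align*}

\section{Statement of the results}

The following is Theorem 4.1 of \cite{PR}. The inclusion need not be
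irreducible, extremal or amenable.
\medskip

\noindent{\bf 4.1 Theorem} (Pinzari--Roberts) {\sl Let $N\subset M$ be a
proper inclusion of $II_1$ factors of finite index $d$. Suppose that
$2\leq n\leq d$ and that $F\in M_n({\mathbb C})$ satisfies
$F\overline F=I$ and $\text{\rm Tr}(F^*F)=d$.
\begin{description}
\item{\rm a)} $A_o(F)$ acts ergodically on a unital $C^*$--algebra
${\cal C}$ in such a way that, for every $r\geq0$, the spectral space
$\overline L_{u^r}$ is $N'\cap M_{r-1}$ with the inner product of the
normalized trace, and $m(u^r)=\dim(N'\cap M_{r-1})$.
\item{\rm b)} The case $n=2$ gives an action of $S_{-\mu}U(2)$, where
$0<\mu\leq1$ and $\mu+\mu^{-1}=d$.
\item{\rm c)} If $d$ is an integer, the choice $F=I_d$ gives an ergodic
action of $A_o(I_d)$ whose invariant state is a trace.
\end{description}}

To describe the construction, let $X$ be a real $A$--bimodule of
dimension $d=\text{Tr}(F^*F)$. Consider a unital $C^*$--algebra with a
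unital $^*$--homomorphism from $A$, and elements $w(x,\xi)$ of that
algebra, bilinear in $x\in X$ and $\xi\in H$, subject to
\begin{align}
w(axa',\xi)&=a\,w(x,\xi)\,a',\qquad a,a'\in A,\tag{4.1}\\
w(x,\xi)^*&=w(x^\#,\xi^\#),\tag{4.2}\\
\sum_iw(x,\psi_i)w(y,\psi_i)^*&=\langle x^\#,y^\#\rangle,\tag{4.3}\\
\sum_kw(b_k^\#,\xi)^*w(b_k^\#,\eta)&=\langle\xi,\eta\rangle.\tag{4.4}
\end{align}
By $(4.1)$ we may extend $w$ to $X^r\times H^r$, setting $w(a,1):=a$ and
$$w(x_1\otimes\dots\otimes x_r,\xi_1\otimes\dots\otimes\xi_r)
:=w(x_1,\xi_1)\cdots w(x_r,\xi_r).\eqno(4.5)$$
The four relations then hold for every $r$, with the product bases. This
is clear for the first two. For the last two, sum over the innermost pair
of factors and repeat.
\medskip

\noindent{\bf 4.2 Theorem} {\sl Under the hypotheses of Theorem 4.1, let
${\cal B}$ be the universal $C^*$--algebra for the relations
$(4.1)$--$(4.4)$ with $A=N$ and $X=M$.
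\begin{description}
\item{\rm a)} $N$ embeds in ${\cal B}$, and there is an action $\delta$
of $A_o(F)$ on ${\cal B}$ for which $T_x:=w(x,\cdot)$ is a multiplet of
$u^r$ for all $x\in M^r$, $r\geq0$.
\item{\rm b)} ${\cal B}^\delta=N$.
\item{\rm c)} Every multiplet of $u^r$ in ${\cal B}$ equals $T_x$ for a
unique $x\in M^r$.
\end{description}}

The algebra of Theorem 4.1 will be
$${\cal C}:=\overline{\text{span}}\,
\{w(x,\xi):\ x\in Z_r,\ \xi\in H^r,\ r\geq0\}\subset{\cal B}.\eqno(4.6)$$

\section{Proof of the results}

Define $t_0:=0$ and $t_{r+1}:=(d-t_r)^{-1}$. Since $d\geq2$, we have
$0<t_r<1$ for all $r\geq1$. Let $X$ be a real $A$--bimodule of dimension
$d$. We first construct the creation operators.
\medskip

\noindent{\bf 5.1 Lemma} {\sl There are Hilbert bimodules $X_{-1}=0$,
$X_0=A$ and $X_{r+1}=p_{r+1}(X\otimes_AX_r)$, with $p_{r+1}$ an
orthogonal bimodule projection, such that the operators
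$$S_x:X_r\to X_{r+1},\qquad S_x\zeta:=p_{r+1}(x\otimes\zeta),$$
satisfy the following identities on $X_r$, $r\geq0$:
\begin{align}
S_x^*S_y+t_rS_{x^\#}S_{y^\#}^*&=\langle x,y\rangle,\tag{5.1}\\
\textstyle\sum_kS_{b_k}S_{b_k}^*&=1\qquad(r\geq1),\tag{5.2}\\
\textstyle\sum_kS_{b_k^\#}^*S_{b_k^\#}&=t_{r+1}^{-1},\tag{5.3}\\
\textstyle\sum_kS_{b_k}S_{b_k^\#}&=0.\tag{5.4}
\end{align}
The kernel of $p_{r+1}$ consists of the vectors
$\sum_kb_k\otimes S_{b_k^\#}\zeta$, $\zeta\in X_{r-1}$.}
\medskip

\noindent{\it Proof} Write $\ell_x\zeta:=x\otimes\zeta$. Then
$\ell_x^*\ell_y=\langle x,y\rangle$ and
$\sum_k\ell_{b_k}\ell_{b_k}^*=1$. Hence $(5.2)$ and $S_{axa'}=aS_xa'$
hold for any choice of bimodule projections. Take $p_1=1$, so that
$(5.1)$ and $(5.3)$ hold on $X_0$.

Suppose that $X_r$ has been constructed, $r\geq1$, and that $(5.3)$ holds
on $X_{r-1}$. Consider
$$V:=\sum_k\ell_{b_k}S_{b_k^\#}:X_{r-1}\to X\otimes_AX_r.$$
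By $(3.1)$, $\ell_x^*V=\sum_k\langle x,b_k\rangle S_{b_k^\#}=S_{x^\#}$.
So $\ell_x^*aV=S_{x^\#a}=\ell_x^*Va$ for all $x$, and $V$ commutes with
the left action of $A$. Moreover
$V^*V=\sum_kV^*\ell_{b_k}\ell_{b_k}^*V=t_r^{-1}$ by $(5.3)$. Therefore
$$p_{r+1}:=1-t_rVV^*$$
is a bimodule projection whose kernel is the range of $V$. Expanding
$S_x^*S_y=\ell_x^*p_{r+1}\ell_y$ gives $(5.1)$ on $X_r$. Putting
$x=y=b_k^\#$ there and summing gives
$\sum_kS_{b_k^\#}^*S_{b_k^\#}=d-t_r$, which is $(5.3)$ on $X_r$.
Finally, $p_{r+1}V=0$ is $(5.4)$ on $X_{r-1}$.
\medskip

Apply the lemma both to $X$ and to $H$. As the two have the same
dimension, the constants $t_r$ are the same. On the Hilbert
$A$--bimodule
$$K:=\bigoplus_{r\geq0}K_r,\qquad K_r:=X_r\otimes_{\mathbb C}H_r,$$
let $c(x,\xi)$ act as $t_{r+1}^{1/2}\,S_x\otimes S_\xi:K_r\to K_{r+1}$.
This operator is adjointable, with norm at most $\|x\|\,\|\xi\|$.
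\medskip

\noindent{\bf 5.2 Proposition} {\sl The left action of $A$ on $K$ is
faithful, and the operators
$$w(x,\xi):=c(x,\xi)+c(x^\#,\xi^\#)^*$$
satisfy $(4.1)$--$(4.4)$.}
\medskip

\noindent{\it Proof} $A$ acts faithfully on $K_0=A$, and $(4.1)$, $(4.2)$
are immediate. Expand $\sum_iw(x,\psi_i)w(y,\psi_i)^*$ into four sums.
Two of them are $\sum_ic(x,\psi_i)c(y^\#,\psi_i^\#)$ and the adjoint of
$\sum_ic(y,\psi_i)c(x^\#,\psi_i^\#)$, and they vanish by $(5.4)$ for $H$.
By $(5.2)$ and $(5.3)$ for $H$, the other two act on $K_r$ as
\begin{align*}
\sum_ic(x,\psi_i)c(y,\psi_i)^*&=t_r\,S_xS_y^*\otimes1,\\
\sum_ic(x^\#,\psi_i^\#)^*c(y^\#,\psi_i^\#)&=S_{x^\#}^*S_{y^\#}\otimes1.
\end{align*}
They add up to $\langle x^\#,y^\#\rangle$ by $(5.1)$ for $X$. This proves
$(4.3)$. The same computation with the roles of $X$ and $H$ exchanged
gives
$$\sum_kw(b_k,\xi)w(b_k,\eta)^*=\langle\xi^\#,\eta^\#\rangle.$$
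By $(4.2)$, this is $(4.4)$ for the vectors $\xi^\#$, $\eta^\#$.
\medskip

The next fact is due to Banica \cite{Banica}. We deduce it from
Proposition 5.2, so that no Tannaka--Krein theorem enters even
indirectly.
\medskip

\noindent{\bf 5.3 Lemma} {\sl $H$ has no nonzero invariant vector. For
$r\geq2$, every invariant vector of $H^r$ is a sum of vectors
$(1_{H^s}\otimes R\otimes1_{H^{r-s-2}})\eta$ with $\eta\in H^{r-2}$
invariant.}
\medskip

\noindent{\it Proof} Take for $X$ the space $H$ with involution $j^*$ in
Proposition 5.2, and put $v_{ik}:=w(j^*\psi_i,\psi_k)$. The matrix $v$ is
unitary by $(4.3)$ and $(4.4)$. Also $vF=F\overline v$, since both sides
have entries $w(\psi_i,\psi_k)^*$. So $u\mapsto v$ defines a
representation of ${\cal Q}$ on $K$. Consequently, if $\eta\in H^r$ is
invariant, then $w(x,\eta)$ is a scalar for every $x\in X^r$.

On the other hand, $S_{x_1}\cdots S_{x_r}1$ is the orthogonal projection
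of $x_1\otimes\dots\otimes x_r$ onto $X_r\subset X^r$, and likewise for
$H$. So if $x\in X_r$ and $\eta\in H_r$, the image of $1\in K_0$ under
$w(x,\eta)$ has component $(t_1\cdots t_r)^{1/2}\,x\otimes\eta$ in $K_r$.
By $(5.3)$ and induction, $X_r\neq0$. It follows that $H_r$ contains no
nonzero invariant vector when $r\geq1$.

Let $D_r\subset H^r$ be the sum of the ranges of the intertwiners
$1\otimes R\otimes1$, with $D_1=0$. Then $D_r^\perp\subset H_r$. Indeed,
by induction a vector of $D_{r+1}^\perp$ lies in $H\otimes H_r$. For
$\zeta\in H_{r-1}$ it is orthogonal to $R\otimes\zeta$, hence to
$(1\otimes p_r)(R\otimes\zeta)$, and these vectors form the kernel of
$p_{r+1}$.

The projection $P_r$ preserves $D_r$, hence also $D_r^\perp$. So
$P_rD_r^\perp$ consists of invariant vectors of $H_r$, and is zero. Thus
$P_rH^r=P_rD_r$, and the lemma follows from
$P_r(1\otimes R\otimes1)=(1\otimes R\otimes1)P_{r-2}$.
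\medskip

\noindent{\bf Proof of Theorem 4.2}
\medskip

a) Relation $(4.3)$ bounds the norms of the generators, so ${\cal B}$
exists. By Proposition 5.2, $N$ embeds in it. The elements $w(x,\xi)$,
$x\in M^r$, $\xi\in H^r$, $r\geq0$, span a dense $^*$--subalgebra. In
${\cal B}\otimes{\cal Q}$, consider $N\otimes1$ together with
$$w'(x,\psi_k):=\sum_iw(x,\psi_i)\otimes u_{ik},\qquad x\in M.$$
These satisfy $(4.1)$ trivially, $(4.2)$ by $(2.1)$, $(4.3)$ because
$uu^*=1$, and $(4.4)$ because $u^*u=1$. The universal property gives a
$^*$--homomorphism $\delta$ with
$\delta\circ T_x=(T_x\otimes\iota)\circ u^r$ for all $x\in M^r$. The
ranges of the $T_x$ are total, so $\delta$ is an action.

b) The contraction $(\iota\otimes h)\delta$ fixes ${\cal B}^\delta$
pointwise and maps $w(x,\xi)$ to $w(x,P_r\xi)$. So it suffices to show
that $w(x,\eta)\in N$ for invariant $\eta$. By $(4.2)$ and $(4.3)$,
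$$w(y\otimes z,R)=\sum_iw(y,\psi_i)w(z^*,\psi_i)^*=E(yz),
\qquad y,z\in M.$$
Hence for $x\in M^r$ and $\eta\in H^{r-2}$ we have
$w(x,(1\otimes R\otimes1)\eta)=w(x',\eta)$ with $x'\in M^{r-2}$. Lemma
5.3 and induction on $r$ complete the argument.

c) Let $T$ be a multiplet of $u^r$. By $(2.2)$ and b),
$$a_\kappa:=\sum_\alpha T(\psi_\alpha)\,w(b_\kappa^\#,\psi_\alpha)^*$$
lies in $N$. By $(4.4)$,
$\sum_\kappa a_\kappa w(b_\kappa^\#,\xi)=T(\xi)$. So $T=T_x$ with
$x=\sum_\kappa a_\kappa b_\kappa^\#$. If $T_x=0$ then $x=0$ by $(4.3)$.
\medskip

\noindent{\bf Proof of Theorem 4.1}
\medskip

a) Central vectors are stable under $\otimes$ and $\#$. So the space
${\cal C}$ of $(4.6)$ is a unital $C^*$--algebra. It is the closed span
of the ranges of a family of multiplets, so $\delta$ restricts to an
action on it. By $(4.1)$ it commutes with $N$. Hence
$${\cal C}^\delta\subset N\cap N'={\mathbb C}.$$

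Every multiplet of $u^r$ in ${\cal C}$ is of the form $T_x$ by Theorem
4.2 c). Its values commute with $N$, so $T_{ax}=T_{xa}$ for $a\in N$, and
$x\in Z_r$ by uniqueness. Thus $L_{u^r}=\{T_x:x\in Z_r\}$. By $(4.3)$,
Lemma 3.1 and $(4.2)$,
$$\langle T_x,T_y\rangle=\langle y^\#,x^\#\rangle=\langle x,y\rangle,
\qquad JT_x=T_{x^\#},$$
where $J$ is associated with $\#$ on $H^r$. Therefore
$x\mapsto\overline{T_{x^\#}}$ is a unitary from
$Z_r\simeq N'\cap M_{r-1}$ onto $\overline L_{u^r}$. Moreover $J$ is
antiunitary, so $m(u^r)=\dim(N'\cap M_{r-1})$.

b) The matrix
$$F_\mu=\begin{pmatrix}0&\mu^{1/2}\\ \mu^{-1/2}&0\end{pmatrix}$$
satisfies the hypotheses, and $uF_\mu=F_\mu\overline u$ says that
$$u=\begin{pmatrix}u_{11}&\mu u_{21}^*\\ u_{21}&u_{11}^*\end{pmatrix}.$$
Unitarity of this matrix is the definition of $S_{-\mu}U(2)$.

Any other admissible $F$ of size $2$ becomes $F_\mu$ in a suitable
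orthonormal basis $\phi_1,\phi_2$. Indeed $j^*j$ has determinant $1$ and
trace $d$, hence eigenvalues $\mu^{\pm1}$. If $\mu<1$, take a unit
eigenvector $\phi_2$ for $\mu$. Then $\phi_1:=\mu^{-1/2}j\phi_2$ is a
unit vector with $\|j\phi_1\|^2=\mu^{-1}$, hence an eigenvector for
$\mu^{-1}$. If $\mu=1$, then $j$ fixes an orthonormal basis $f_1,f_2$,
and we take $(f_1\pm if_2)/\sqrt2$.

c) Let $F=I_d$. Then $\#$ is antiunitary on $H^r$ and permutes the
product basis. For $T\in L_{u^r}$ and $T'\in L_{u^s}$, define
$G_{T,T'}:H^s\to H^r$ by
$$\langle\xi,G_{T,T'}\eta\rangle:=\omega(T(\xi)^*T'(\eta)).$$
Invariance of $\omega$ gives
$(u^r)^*(G_{T,T'}\otimes1)u^s=G_{T,T'}\otimes1$, so $G_{T,T'}$ is an
intertwiner. By $(2.1)$, so is
$D:=G_{T,T'}-(\#\circ G_{JT',JT}\circ\#)^*$. Since $\#$ is antiunitary,
$$\langle\xi,D\eta\rangle
=\omega\big(T(\xi)^*T'(\eta)-T'(\eta)T(\xi)^*\big).$$
Now $T'':=T\circ D$ lies in $L_{u^s}$. Put $\xi=D\psi_\alpha$,
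$\eta=\psi_\alpha$ and sum over $\alpha$. As $J$ is antiunitary, we get
$$\text{Tr}(D^*D)=\langle JT',JT''\rangle-\langle T'',T'\rangle=0.$$
So $D=0$. The ranges of these multiplets are total in ${\cal C}$, hence
$\omega$ is a trace.
\medskip

\noindent{\it Remark} The construction also recovers the dense
$^*$--algebra of \cite{PR}. Its generators $\overline x\otimes\xi$ are
antilinear in $x\in Z_r$, so apply the above to the complex conjugate
inclusion $\overline N\subset\overline M$. The elements
$w(\overline x,\xi)$ satisfy the three defining relations listed after
Theorem 5.1 of \cite{PR}. The product rule is $(4.5)$, the rule for
adjoints is $(4.2)$, and compatibility with $R$ and $R^*$ is $(4.3)$ and
$(4.4)$. The resulting equivariant $^*$--homomorphism is bijective on the
multiplets of every $u^r$, so it identifies the two dense subalgebras.
Theorem 4.3 of \cite{PR} rewrites these relations in terms of Jones
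projections. That computation is not needed for Theorem 4.1 and is not
repeated here.

\end{document}
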